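\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}

\title{\textsc{Strange non-chaotic attractors in quasiperiodically forced
circle maps: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of J\"ager gives $\mathcal C^1$-open conditions under which a
quasiperiodically forced circle diffeomorphism is minimal and has a strange
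non-chaotic attractor (SNA), for all frequencies outside a set of small
measure. Its proof is a multiscale analysis, in which critical regions and
admissible frequencies are constructed together, one scale at a time.

We give a short, self-contained proof of the full theorem. A comparison of two
orbits defines the critical points at once, as Lipschitz functions of the
frequency on the whole circle. Frequencies are then excluded in a single step,
and one combinatorial lemma controls the dynamics at all scales.
\end{abstract}

\section{Introduction}

Strange non-chaotic attractors go back to the work of Herman \cite{He} on
$\mathrm{SL}(2,\R)$-cocycles and of Grebogi, Ott, Pelikan and Yorke
\cite{GOPY} on forced interval maps. Both rely on special structure. A more
flexible method was introduced by Young \cite{Yo}, who carried ideas of
Benedicks and Carleson \cite{BC} over to quasiperiodic cocycles. Bjerkl\"ov
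\cite{Bj} developed it for Schr\"odinger cocycles and also obtained
minimality. J\"ager \cite{J1} then removed the linear structure and proved,
informally stated, the following.
\begin{quote}\em
Suppose the fibre maps contract strongly on one interval and expand strongly on
another, and the forcing moves the first interval across the second
transversally, over a few short intervals of the base. Then for most
frequencies the system is minimal and has a SNA.
\end{quote}

The proof in \cite{J1} builds nested critical regions. The $n$-th region is
controlled only for the frequencies that survived the earlier steps, and it
depends on auxiliary times that have to be chosen locally in the frequency. One
therefore keeps track of the shape of these regions, of their derivatives with
respect to the frequency, and of the number of components of the surviving
parameter set. The same scheme underlies the later results
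\cite{J3,Fu,WJ,Ra}, and we know of no proof of the theorem that avoids it.

The aim of this article is to give such a proof. It rests on three
observations.
\begin{enumerate}
\item Two orbits that have spent most of their recent past in the contracting
interval are close to each other, up to an error that is Lipschitz in the phase
\emph{and the frequency}. This needs no arithmetic condition. Lipschitz
extension and the contraction principle then produce critical points for
\emph{every} frequency.
\item Since the critical points are known in advance, the good frequencies are
given by a single non-resonance condition.
\item If an orbit passes from the contracting to the expanding interval, then
the closest approach to a critical point explains the passage. This is
Lemma~\ref{l.passage}, whose proof is the only induction in the paper.
\end{enumerate}

Several ingredients come from earlier work. Slow recurrence of critical points
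is the central idea of \cite{BC,Yo}. Sink-source orbits, and exceptional time
intervals attached to close returns, appear in \cite{J2}. The extension formula
is a variant of McShane's \cite{Mc}, and extending a construction to all
frequencies before discarding the resonant ones is familiar from KAM theory
\cite{Po}. Minimality comes, as in \cite{Bj,J1}, from the stretching of the
attractor along the critical orbit. No result from these papers is used.

\subsection{Notation}

We write $\T^1=\R/\Z$ and denote the distance on $\T^1$ by $d$. On $\T^2$ we
use the sum of the distances in the two coordinates. A proper subinterval of
$\T^1$ is identified with a real interval, and $|x-x'|$ is the distance
measured inside it. Throughout, $(\theta,x)\mapsto f_\theta(x)$ is a
$\mathcal C^1$ map $\T^2\to\T^1$ and each $f_\theta$ is a circle
diffeomorphism. For a \emph{frequency} $\omega\in\T^1$ let
\[
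f(\theta,x)=(\theta+\omega,f_\theta(x)),\qquad
f^n(\theta,x)=(\theta+n\omega,f^n_\theta(x)).
\]
An orbit with \emph{phase} $\theta$ is written $(\theta_k,x_k)_{k\in\Z}$, where
$\theta_k=\theta+k\omega$. The passage from time $k$ to time $k+1$ is called
\emph{step $k$}. Intervals of times consist of integers. The fibres of a set
$X\subseteq\T^2$ are $X_\theta=\{x\mid(\theta,x)\in X\}$, and $X$ is
\emph{invariant} if $f(X)=X$.

\subsection{Some preliminaries}

Let $\omega$ be irrational. An \emph{invariant graph} is a Lebesgue measurable
map $\varphi:\T^1\to\T^1$ with $f_\theta(\varphi(\theta))=\varphi(\theta+\omega)$.
It is enough to define $\varphi$ on a rotation invariant set of full measure,
since one may choose any $f$-orbit over each remaining orbit of the rotation.
A non-continuous invariant graph is a \emph{SNA} if its Lyapunov exponent
\[
\lambda(\varphi)=\int_{\T^1}\log\partial_xf_\theta(\varphi(\theta))\,d\theta
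\]
is negative, and a \emph{strange non-chaotic repeller (SNR)} if it is positive.
The orbit of $(\theta,x)$ is a \emph{sink-source orbit} if
$\limsup_{n\to\infty}\frac1n\log\partial_xf^{\pm n}_\theta(x)>0$ for both
signs.

From ergodic theory we need only Birkhoff's theorem and the equidistribution of
irrational rotations. The latter implies that every orbit of the rotation
visits a closed set with upper frequency at most the measure of that set.

\section{Main results}

\subsection{The existence of SNA}

The hypotheses are those of \cite[Theorem 2.1]{J1}.

\medskip\noindent\emph{I. Regions.} Let $C=[c^-,c^+]$ and $E=[e^-,e^+]$ be
disjoint compact intervals of positive length in $\T^1$. Let $\cI_0$ be the
union of $\cN\ge1$ disjoint open intervals $I^1,\dots,I^{\cN}$. We assume
\begin{equation}\tag{$\mathcal A1$}\label{A1}
f_\theta(\mathrm{cl}(\T^1\setminus E))\subseteq\mathrm{int}(C)
\quad\text{for }\theta\notin\cI_0 .
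\end{equation}

\noindent\emph{II. Derivatives.} For some $\alpha>1$, $p\in\N$ and $S>0$,
\begin{align}
\alpha^{-p}<\partial_xf_\theta(x)&<\alpha^p&&\text{on }\T^2,
\tag{$\mathcal A2$}\label{A2}\\
\partial_xf_\theta(x)&>\alpha^{2/p}&&\text{on }\T^1\times E,
\tag{$\mathcal A3$}\label{A3}\\
\partial_xf_\theta(x)&<\alpha^{-2/p}&&\text{on }\T^1\times C,
\tag{$\mathcal A4$}\label{A4}\\
|\partial_\theta f_\theta(x)|&<S&&\text{on }\T^2 .
\tag{$\mathcal A5$}\label{A5}
\end{align}

\noindent\emph{III. Transversality.} For some $s\in(0,S)$,
\begin{gather}
|\partial_\theta f_\theta(x)|>s\quad\text{on }\cI_0\times\T^1,
\tag{$\mathcal A6$}\label{A6}\\
\text{$f_\theta(c^+)=e^-$ and $f_\theta(c^-)=e^+$ each have exactly one
solution in each $I^\iota$.}
\tag{$\mathcal A7$}\label{A7}
\end{gather}

\begin{thm}[J\"ager]\label{t.main}
For every $\delta>0$ there are positive constants $c_0=c_0(\delta,p,\cN)$ and
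$\alpha_0=\alpha_0(\delta,p,s,S,\cN)$ such that the following holds. Assume
\eqref{A1}--\eqref{A7}, $\max_\iota|I^\iota|<c_0$ and $\alpha>\alpha_0$. Then
there is a set $\Omega\subseteq\T^1$ with $\Leb(\Omega)\ge1-\delta$ such that,
for all $\omega\in\Omega$, the map $f$ has a sink-source orbit, a SNA and a
SNR, and is minimal.
\end{thm}

The proof occupies Section~\ref{s.proof}.

\subsection{A refined result for fixed expansion rates}

For the forced Arnold circle map $\alpha$ cannot be large, and \cite{J1} uses a
variant in which the forcing is sharply localised instead. Our argument gives
this variant with two small changes, made in Section~\ref{s.refined}.

\begin{thm}\label{t.refined}
Given $\delta,A>0$, $\alpha>1$ and $p,\cN\in\N$, there are
$c_1=c_1(\alpha,p)>0$ and $R_0=R_0(\delta,\alpha,p,\cN,A)$ such that the
conclusion of Theorem~\ref{t.main} holds whenever \eqref{A1}--\eqref{A7} hold
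and, for some $R\ge R_0$,
\begin{itemize}
\item[(i)] $S<AR$ and $s>\sqrt R/A$;
\item[(ii)] $\cI_0$ lies in a union $\cI_0'$ of at most $\cN$ open intervals of
length less than $AR^{-1/3}$;
\item[(iii)] $|\partial_\theta f_\theta(x)|\le c_1s$ for all
$\theta\notin\cI_0'$ and $x\in C\cup E$.
\end{itemize}
\end{thm}

\begin{rem}
In the statement of \cite[Theorem 2.5]{J1}, the length bound in (ii) is imposed
on $\cI_0$ only, and (iii) only for $x\in C$. We have stated (ii) and (iii) in
the form in which they are used in its proof and checked in its application
\cite[Section 4]{J1}, and we claim Theorem~\ref{t.refined} only in this form.
\end{rem}

\section{Creation of SNA: Proof of Theorem \ref{t.main}}\label{s.proof}

After fixing the constants, we compare orbits with arbitrary frequencies
(Section~\ref{s.compare}) and use the result to define the critical points and
the set $\Omega$ (Section~\ref{s.critical}). We then fix $\omega\in\Omega$ and
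study the times at which an orbit lies in $C$ or $E$
(Sections~\ref{s.shadows} and~\ref{s.regular}). The theorem is deduced in
Sections~\ref{s.A} and~\ref{s.B}.

\subsection{Choice of constants}\label{s.constants}

Assume $\delta<1$ and let $\beta=\alpha^{1/p}$. Thus
$\partial_xf_\theta>\beta^2$ on $E$ and $\partial_xf_\theta<\beta^{-2}$ on $C$.
We use constants $q\ge2$ and $\eta,\sigma,\eps\in(0,1)$, and put
\[
K=64/\eta,\qquad \eps_\ell=\eps\sigma^{\ell-1},\qquad S_1=S+2/\eps,\qquad
L=S_1\sum_{m\ge1}m\beta^{-m}.
\]
They have to satisfy
\begin{gather}
\beta^{-q}\le(1-\beta^{-2})\alpha^{-p},\qquad \eta\le\frac1{4q+4},\qquad
\beta\sigma>1,\label{c1}\\
8\cN^2K\sum_{\ell\ge1}\ell^6\eps_\ell\le\delta,\qquad
\max_\iota|I^\iota|<\frac\eps2,\label{c2}\\
L\le\frac s{10},\qquad \frac3{s\beta}\le\eps.\label{c3}
\end{gather}
To achieve this, take $q=p^2+1$, $\eta=1/(4q+4)$ and $\sigma=1/2$. Then
\eqref{c1} holds for $\beta>2$. Next choose $\eps=\eps(\delta,p,\cN)$ so that
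the first inequality in \eqref{c2} holds, and let $c_0=\eps/2$. Finally choose
$\alpha_0$ so large that $\alpha>\alpha_0$ implies $\beta>2$ and \eqref{c3}.
From now on only \eqref{c1}--\eqref{c3} are used. Note that $\eta\le1/12$,
$\eps<1/2$ and $\beta^{-q}<\partial_xf_\theta<\beta^q$.

\subsection{Comparison of two orbits}\label{s.compare}

In this section the frequency is arbitrary, and may be rational.

\begin{definition}\label{d.good}
Step $k$ of an orbit is a \emph{$C$-step} if $d(\theta_k,\cI_0)\ge\eps/2$ and
$x_k\in C$. It is an \emph{$E$-step} if $d(\theta_k,\cI_0)\ge\eps/2$ and
$x_{k+1}\in E$. For $n\ge1$, the orbit has an
\begin{itemize}
\item \emph{$n$-good past} if, for every $m\le n$, at most $\eta m$ of the
steps $-m,\dots,-1$ fail to be $C$-steps;
\item \emph{$n$-good future} if, for every $m\le n$, at most $\eta m$ of the
steps $1,\dots,m$ fail to be $E$-steps.
\end{itemize}
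\end{definition}

By \eqref{A1}, a $C$-step begins and ends in $C$, and an $E$-step begins and
ends in $E$. Taking $m=1$, we see that a good past implies $x_0\in C$ and a
good future implies $x_1\in E$.

\begin{lem}\label{l.compare}
Consider two orbits, with phases $\theta,\theta'$ and frequencies
$\omega,\omega'$, and let $\Delta=d(\theta,\theta')+d(\omega,\omega')$.
\begin{itemize}
\item[(a)] If both have an $n$-good past, then
$|x_0-x_0'|\le\beta^{-n}+\beta^2L\Delta$.
\item[(b)] If both have an $n$-good future, then
$|x_1-x_1'|\le\beta^{-n}+L\Delta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $D_k=|x_k-x_k'|$ if both points lie in $C$ or both lie in $E$, and
$D_k=d(x_k,x_k')$ otherwise. The intervals $E$ and $f_\theta(C)$ have length at
most $\beta^{-2}$. So by \eqref{A2} and \eqref{c1} the complements of $E$ and
of $C$ have length at least $\beta^{-q}$, and therefore
\[
d(x_k,x_k')\le D_k\le\min\{1,\beta^qd(x_k,x_k')\}.
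\]
Let $\Delta_k=d(\theta_k,\theta_k')$, so that $\Delta_k\le|k|\Delta$ for
$k\ne0$. By \eqref{A2} and \eqref{A5}, every step satisfies
\begin{equation}\label{e.anystep}
D_{k+1}\le\beta^{2q}(D_k+S_1\Delta_k),\qquad
D_k\le\beta^{2q}(D_{k+1}+S_1\Delta_k).
\end{equation}
If $k$ is a $C$-step of both orbits, respectively an $E$-step of both, then
\begin{equation}\label{e.goodstep}
D_{k+1}\le\beta^{-2}D_k+S_1\Delta_k,\qquad\text{respectively}\qquad
D_k\le\beta^{-2}(D_{k+1}+S_1\Delta_k).
\end{equation}
Indeed, if $\Delta_k\ge\eps/2$ then $S_1\Delta_k\ge1$, and \eqref{e.goodstep}
follows from $|C|\le1$ and $|E|\le\beta^{-2}$. If $\Delta_k<\eps/2$, the short
arc $J$ between $\theta_k$ and $\theta_k'$ avoids $\cI_0$. Then
$(\theta,x)\mapsto f_\theta(x)$ maps $J\times C$ into $C$, with partial
derivatives bounded by $S$ and $\beta^{-2}$. Likewise
$(\theta,y)\mapsto(f_\theta)^{-1}(y)$ maps $J\times E$ into $E$, with partial
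derivatives bounded by $\beta^{-2}S$ and $\beta^{-2}$. This proves
\eqref{e.goodstep}.

For (a), put $a_k=\beta^{-2}$ if $k$ is a $C$-step of both orbits, and
$a_k=\beta^{2q}$ otherwise. Then $D_{k+1}\le a_k(D_k+\beta^2S_1\Delta_k)$ for
all $k$, and for $m\le n$
\[
a_{-1}\cdots a_{-m}\le\beta^{-2m+(2q+2)\,2\eta m}\le\beta^{-m}.
\]
Hence $D_0\le\beta^{-n}D_{-n}+\beta^2S_1\sum_{m=1}^n\beta^{-m}\Delta_{-m}
\le\beta^{-n}+\beta^2L\Delta$.

For (b), define $a_k$ in the same way using $E$-steps. Then
$D_k\le a_k(D_{k+1}+S_1\Delta_k)$ and $a_1\cdots a_m\le\beta^{-m}$ for
$m\le n$. Hence
$D_1\le\beta^{-n}D_{n+1}+S_1\sum_{m=1}^n\beta^{-m}\Delta_m\le\beta^{-n}+L\Delta$.
\end{proof}

\begin{cor}\label{c.uv}
There are functions $u:\T^2\to C$ and $v:\T^2\to E$, with Lipschitz constants
$\beta^2L$ and $L$, such that every orbit with phase $\theta$ and frequency
$\omega$ satisfies
\begin{align*}
|x_0-u(\theta,\omega)|&\le\beta^{-n}\quad\text{if it has an $n$-good past},\\
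|x_1-v(\theta,\omega)|&\le\beta^{-n}\quad\text{if it has an $n$-good future}.
\end{align*}
\end{cor}

\begin{proof}
Let
\[
u(\theta,\omega)=\min\Big\{c^+,\ \inf\big(x_0'+\beta^{-n'}
+\beta^2L\,(d(\theta,\theta')+d(\omega,\omega'))\big)\Big\},
\]
where the infimum runs over all $n'\ge1$ and all orbits with an $n'$-good past,
of any phase $\theta'$ and frequency $\omega'$ (and $\inf\emptyset=+\infty$).
This function has values in $C$ and is $\beta^2L$-Lipschitz. An orbit with an
$n$-good past competes in the infimum, so
$u(\theta,\omega)\le x_0+\beta^{-n}$. By Lemma~\ref{l.compare}(a), applied with
$\min\{n,n'\}$, every competitor is at least $x_0-\beta^{-n}$. The function $v$
is obtained in the same way from Lemma~\ref{l.compare}(b).
\end{proof}

\subsection{Critical points and good frequencies}\label{s.critical}

\begin{lem}\label{l.T}
For $x\in C$ and $y\in E$, the equation $f_\theta(x)=y$ has a unique solution
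$\theta=T_\iota(x,y)$ in $I^\iota$, and
\begin{equation}\label{e.T}
s\,|T_\iota(x,y)-T_\iota(x',y')|\le\beta^{-2}|x-x'|+|y-y'|.
\end{equation}
\end{lem}

\begin{proof}
Lift $C$ and $E$ so that $c^+<e^-<e^+<c^-+1$, and lift $f_\theta$ to $F_\theta$
continuously for $\theta\in\mathrm{cl}(I^\iota)$. The endpoints of $I^\iota$
are not in $\cI_0$, so at these points $F_\theta$ maps $C$ into integer
translates $C+m^-$ and $C+m^+$. By \eqref{A6}, $F_\theta(c^+)$ is strictly
monotone in $\theta$, and so it meets $e^-+\Z$ exactly $|m^+-m^-|$ times. By
\eqref{A7} we may thus normalise $F$ so that $\{m^-,m^+\}=\{0,1\}$.

For each $x\in C$, the point $F_\theta(x)$ now moves between $C$ and $C+1$,
monotonically and with speed greater than $s$. It meets each $y\in E$ exactly
once, and meets no other translate of $y$. Finally, if $F_\theta(x)=y$ and
$F_{\theta'}(x')=y'$, then
$s|\theta-\theta'|\le|F_\theta(x)-F_{\theta'}(x)|\le|y-y'|+\beta^{-2}|x-x'|$.
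\end{proof}

By \eqref{e.T} and \eqref{c3}, the map
\[
\Psi_\iota:\T^2\to I^\iota,\qquad
\Psi_\iota(\theta,\omega)=T_\iota(u(\theta,\omega),v(\theta,\omega))
\]
has Lipschitz constant $2L/s\le1/5$. So $\Psi_\iota(\cdot,\omega)$ has a unique
fixed point $\gamma_\iota(\omega)\in I^\iota$, and $\gamma_\iota$ is
$\frac14$-Lipschitz on $\T^1$. We call the $\gamma_\iota(\omega)$ the
\emph{critical points}, and denote the set of them by $\Gamma=\Gamma(\omega)$.
By construction,
\begin{equation}\label{e.connect}
f_\gamma(u(\gamma,\omega))=v(\gamma,\omega)\quad
\text{for }\gamma=\gamma_\iota(\omega).
\end{equation}
The \emph{depth} of a point $\theta$ is
\[
r(\theta)=\#\{\ell\ge1\mid d(\theta,\Gamma)<\eps_\ell\}\in\N_0\cup\{\infty\}.
\]
Each $I^\iota$ contains a critical point and is shorter than $\eps/2$, so
\begin{equation}\label{e.depth0}
r(\theta)=0\quad\Longrightarrow\quad d(\theta,\cI_0)\ge\eps/2 .
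\end{equation}

\begin{lem}\label{l.deep}
If an orbit with phase $\theta$ has an $n$-good past and an $n$-good future,
then $r(\theta)\ge n$.
\end{lem}

\begin{proof}
Since $x_0\in C$ and $x_1\in E$, \eqref{A1} shows that $\theta$ lies in some
$I^\iota$, and then $\theta=T_\iota(x_0,x_1)$. Corollary~\ref{c.uv} and
\eqref{e.T} give $|\theta-\Psi_\iota(\theta,\omega)|\le2\beta^{-n}/s$. As
$\Psi_\iota(\cdot,\omega)$ contracts by $1/5$, we get
$|\theta-\gamma_\iota|\le\frac52\beta^{-n}/s<\eps\beta^{1-n}\le\eps_n$.
\end{proof}

Let $\Omega$ be the set of all $\omega$ such that
\[
d(\gamma_\iota(\omega)+k\omega,\gamma_\kappa(\omega))\ge2\eps_\ell
\quad\text{for all }\iota,\kappa,\text{ all }\ell\ge1\text{ and all }
1\le k\le K\ell^6 .
\]
Taking $\iota=\kappa$ shows that $\Omega$ contains no rational frequency.

\begin{lem}\label{l.omega}
$\Leb(\Omega)\ge1-\delta$.
\end{lem}

\begin{proof}
The circle map $\omega\mapsto\gamma_\iota(\omega)-\gamma_\kappa(\omega)+k\omega$
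has degree $k$, and its lift increases with slope at least $k-\frac12\ge k/2$.
The preimage of an arc of length $4\eps_\ell$ therefore has measure at most
$8\eps_\ell$. Sum over $\iota,\kappa,k,\ell$ and use \eqref{c2}.
\end{proof}

From now on $\omega\in\Omega$ is fixed and omitted from the notation. For a
given phase $\theta$ we write $r_i=r(\theta+i\omega)$. The definition of
$\Omega$ yields
\begin{equation}\tag{$\mathcal S$}\label{S}
i\ne j,\quad \min\{r_i,r_j\}\ge\ell\ge1\quad\Longrightarrow\quad
|i-j|>K\ell^6 .
\end{equation}

\subsection{Shadows and free intervals}\label{s.shadows}

Fix a phase $\theta$. The \emph{shadow} of a time $i$ is the interval
\[
W_i=\{t\in\Z\mid|t-i|<4r_i\}.
\]
It is empty if $r_i=0$, and contains $i$ otherwise. A finite interval of times
is \emph{free} if it contains the shadows of all its elements.

\begin{lem}\label{l.count}
Suppose $J\subseteq\Z\setminus\{0\}$ and $|i|\ge Kr_i^3$ for all $i\in J$. Then
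for every $m\ge0$, at most $\eta m$ times in $[-m,m]$ belong to
$\bigcup_{i\in J}W_i$.
\end{lem}

\begin{proof}
Suppose that $i\in J$, $r_i=\ell\ge1$ and $W_i$ meets $[-m,m]$. Then
$|i|<m+4\ell\le m+|i|/2$, so $K\ell^3\le|i|\le2m$. By \eqref{S} there are at
most $4m/(K\ell^3)$ such $i$, and each of their shadows has fewer than $8\ell$
elements. The total is at most $32mK^{-1}\sum_\ell\ell^{-2}\le\eta m$.
\end{proof}

The next lemma is the heart of the proof. It says that a free interval acts
like a single step outside $\cI_0$.

\begin{lem}\label{l.passage}
If $[a,b]$ is free, then every orbit with phase $\theta$ satisfies $x_a\in E$
or $x_{b+1}\in C$.
\end{lem}

\begin{proof}
We use induction on $b-a$, for all phases at once. If $r_i=0$ throughout
$[a,b]$, which is the case when $a=b$, the claim follows from \eqref{e.depth0}
and \eqref{A1}. Otherwise, shift time so that the largest depth on $[a,b]$ is
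$r_0=n\ge1$. Since $W_0\subseteq[a,b]$, the depth $n$ is finite, $a<-n-1$ and
$b>n+1$. By \eqref{S} and the maximality of $r_0$, Lemma~\ref{l.count} applies
to $J=[a,b]\setminus\{0\}$.

Suppose that $x_a\notin E$ and $x_{b+1}\notin C$. Let $t$ be a time with
$0<|t|\le n+1$ that lies in no $W_i$ with $i\in J$. In particular $r_t=0$.
\begin{itemize}
\item If $t<0$, then $[a,t-1]$ is free, because the shadows of its elements lie
in $[a,b]$ and avoid $t$. By induction $x_t\in C$, so $t$ is a $C$-step.
\item If $t>0$, then $[t+1,b]$ is free for the same reason. By induction
$x_{t+1}\in E$, so $t$ is an $E$-step.
\end{itemize}
By Lemma~\ref{l.count}, the orbit has an $(n+1)$-good past and an $(n+1)$-good
future. Lemma~\ref{l.deep} now gives $r_0\ge n+1$, a contradiction.
\end{proof}

\subsection{Regular phases}\label{s.regular}

The set of \emph{regular phases} is the closed set
\[
H=\{\theta\in\T^1\mid|i|\ge Kr(\theta+i\omega)^3\text{ for all }i\ne0\}.
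\]

\begin{lem}\label{l.H}
We have $\Gamma\subseteq H$, and
$\Leb(\{r\ge n\}\setminus H)<\sigma^{n^2/2}$ for all large $n$. In particular,
$H$ has positive measure in every neighbourhood of a critical point.
\end{lem}

\begin{proof}
The inclusion follows from \eqref{S}, as $r=\infty$ on $\Gamma$. Suppose that
$r(\theta)\ge n$ and $0<|i|<Kr_i^3$. Then \eqref{S} gives
$\min\{n,r_i\}^6<r_i^3$, which forces $r_i>n^2$. Thus $\{r\ge n\}\setminus H$
is covered by the sets $\{r\ge\ell\}-i\omega$ with $\ell>n^2$ and
$0<|i|<K\ell^3$. Their total measure is at most
$4\cN K\sum_{\ell>n^2}\ell^3\eps_\ell$, which is less than $\sigma^{n^2/2}$ for
large $n$. The last claim follows because $\sigma^{n^2/2}=o(\eps_n)$.
\end{proof}

For $\theta\in H$, call a time \emph{clear} if it lies in no shadow $W_i$ with
$i\ne0$. By Lemma~\ref{l.count},
\begin{equation}\label{e.clear}
\text{for every $m\ge0$, at most $\eta m$ times in $[-m,m]$ are not clear.}
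\end{equation}
In particular $0$ is clear. A clear time $t\ne0$ has $r_t=0$.

\begin{lem}\label{l.good}
Consider an orbit with phase $\theta\in H$, and let $n\ge1$.
\begin{itemize}
\item[(a)] If $-n-1$ is clear and $x_{-n-1}\notin E$, the orbit has an $n$-good
past.
\item[(b)] If $n+1$ is clear and $x_{n+2}\notin C$, the orbit has an $n$-good
future.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $t\in[-n,-1]$ be clear. The shadows of the elements of $[-n-1,t-1]$
contain neither $-n-1$ nor $t$, so this interval is free. By
Lemma~\ref{l.passage}, $t$ is a $C$-step. Now apply \eqref{e.clear}.

(b) If $t\in[1,n]$ is clear, then $[t+1,n+1]$ is free, and so $t$ is an
$E$-step. Apply \eqref{e.clear} again.
\end{proof}

\begin{cor}\label{c.regular}
Let $\theta\in H$.
\begin{itemize}
\item[(a)] For every $m$, the orbit of phase $\theta$ with $x_0=u(\theta)$ has
an $m$-good past, and the one with $x_1=v(\theta)$ has an $m$-good future.
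\item[(b)] Let $X\subseteq\T^2$ be invariant with closed fibres, for instance a
single orbit. If $X_{\theta-k\omega}\not\subseteq E$ for a set of $k\in\N$ of
upper density $>\eta$, then $u(\theta)\in X_\theta$. If
$X_{\theta+k\omega}\not\subseteq C$ for a set of $k\in\N$ of upper density
$>\eta$, then $v(\theta)\in X_{\theta+\omega}$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Take clear times $-n-1\to-\infty$, and for each of them an orbit with
$x_{-n-1}\in C$. These orbits have $n$-good pasts, so their positions $x_0$
tend to $u(\theta)$ by Corollary~\ref{c.uv}. Having an $m$-good past is a
closed condition on $x_0$, so it passes to the limit.

(b) By \eqref{e.clear}, the time $-k$ is clear for infinitely many of the given
$k$. For these $k$, Lemma~\ref{l.good} and Corollary~\ref{c.uv} provide points
of $X_\theta$ within $\beta^{1-k}$ of $u(\theta)$.

The statements about $v$ follow in the same way from Lemma~\ref{l.good}(b).
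\end{proof}

\subsection{Proof of Theorem \ref{t.main}, Part A: Existence of SNA}\label{s.A}

Since $2(1-\eta)-q\eta\ge1$, Corollary~\ref{c.regular}(a) gives
\begin{equation}\label{e.rates}
\partial_xf^{-m}_\theta(u(\theta))\ge\beta^m,\qquad
\partial_xf^m_{\theta+\omega}(v(\theta))\ge\beta^m\qquad(\theta\in H,\ m\ge1).
\end{equation}
Let $\gamma=\gamma_1$. Then $\gamma\in H$, and
$f(\gamma,u(\gamma))=(\gamma+\omega,v(\gamma))$ by \eqref{e.connect}. So
$(\gamma,u(\gamma))$ lies on a sink-source orbit.

Let $\Phi$ be the union of the orbits of the points $(\theta,u(\theta))$ with
$\theta\in H$. In backward time, each of these orbits lies in $C$ with lower
frequency at least $1-\eta>\eta$. By Corollary~\ref{c.regular}(b), any of them
that passes over a point $\theta\in H$ passes through $(\theta,u(\theta))$.
Hence $\Phi$ is the graph of a function $\varphi$ on $H+\Z\omega$. This set has
full measure, because $\Leb(H)>0$. The function $\varphi$ is invariant, and it
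is measurable since it is continuous on each $H+k\omega$. Birkhoff's theorem,
applied in backward time at a typical $\theta\in H$, and \eqref{e.rates} give
$\lambda(\varphi)\le-\log\beta<0$.

In the same way, the orbits of the points $(\theta+\omega,v(\theta))$ with
$\theta\in H$ form an invariant graph $\psi$ with
$\lambda(\psi)\ge\log\beta>0$. Once $f$ is known to be minimal, neither graph
can agree almost everywhere with a continuous function. So $\varphi$ is a SNA
and $\psi$ is a SNR.

\subsection{Proof of Theorem \ref{t.main}, Part B: Minimality}\label{s.B}

Let $M$ be a non-empty compact invariant set, and suppose that
$U=\T^2\setminus M$ is non-empty. As the base rotation is minimal, all fibres
of $M$ and of $U$ are non-empty. We keep $\gamma=\gamma_1$, and write $T=T_1$.

\medskip\noindent\underline{\emph{Step 1:}}\quad
\emph{$u(\theta)\in M_\theta$ for almost every $\theta\in H$.}

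\smallskip
Let $Q=\{\theta\mid M_\theta\not\subseteq E\}$. By Birkhoff's theorem and
Corollary~\ref{c.regular}(b), it suffices to show that $\Leb(Q)>\eta$. Suppose
not. Outside $Q$ we have $M_\theta\not\subseteq C$, so the same two results
give $v(\theta)\in M_{\theta+\omega}$ for almost every $\theta\in H$. By
Lemma~\ref{l.H} such $\theta$ accumulate at $\gamma$. Hence $M$ contains
$(\gamma+\omega,v(\gamma))$, and with it the whole sink-source orbit. The
points $\gamma-k\omega$ therefore visit the closed set
$\{\theta\mid M_\theta\cap C\ne\emptyset\}\subseteq Q$ with lower frequency at
least $1-\eta$. Thus $\Leb(Q)\ge1-\eta$, a contradiction.

\medskip\noindent\underline{\emph{Step 2:}}\quad
\emph{For some $\varrho>0$, the open set
\[
P_\varrho=\{\theta\mid\mathrm{dist}((\theta,y),M)>\varrho
\text{ for some }y\in E\}
\]
has measure greater than $1/2$.}

\smallskip
Let $\theta\in H$. The open set $U_\theta$ contains a point $x_0\ne u(\theta)$.
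Its orbit stays in $U$, and by Corollary~\ref{c.regular}(b) it has
$x_{-k}\in E$ with lower frequency at least $1-\eta$. For these $k$ we have
$\theta-k\omega\in P_0$. Choosing $\theta$ typical for Birkhoff's theorem gives
$\Leb(P_0)\ge1-\eta$. Finally, $P_\varrho$ increases to $P_0$ as
$\varrho\searrow0$.

\medskip\noindent\underline{\emph{Step 3:}}\quad
\emph{For every large $n$ there are $b\in(n,2n]$, $y\in E$ and $\theta^*$ with
$|\theta^*-\gamma|<\eps_n$ such that}
\[
\mathrm{dist}((\gamma+(b+1)\omega,y),M)>\varrho\qquad\text{and}\qquad
f^{b+1}_{\theta^*}(u(\theta^*))=y .
\]

By Lemma~\ref{l.H} there are regular phases $\theta^-<\gamma<\theta^+$ in $I^1$
with $\eps_{n+1}<|\theta^\pm-\gamma|<\eps_n$. By \eqref{e.clear}, all but at
most $4\eta n\le n/3$ of the times $b\in(n,2n]$ are clear for both $\theta^-$
and $\theta^+$. By Step 2 and equidistribution, more than $n/2$ of the times
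$b\in(n,2n]$ satisfy $\gamma+(b+1)\omega\in P_\varrho$. Choose $b$ with both
properties, and take $y\in E$ from the definition of $P_\varrho$.

The interval $[1,b]$ is free for $\theta^-$ and for $\theta^+$, since $0$ and
$b$ are clear. We claim that it is free for every
$\theta\in[\theta^-,\theta^+]$. Let $1\le i\le b$ and
$\ell=r(\theta+i\omega)\ge1$. As $r(\theta)\ge n$ and $i\le Kn^6$, \eqref{S}
gives $\ell<n$. The point $\theta+i\omega$ lies in an arc of length
$2\eps_\ell$ on which $r\ge\ell$. This arc is longer than
$[\theta^-,\theta^+]$, so it contains one of the points $\theta^\pm+i\omega$.
The shadow of $i$ for $\theta$ is thus contained in its shadow for $\theta^-$
or for $\theta^+$, which proves the claim.

For $\theta\in[\theta^-,\theta^+]$, let $w(\theta)$ be the position $x_1$ of
the orbit with phase $\theta$ and $x_{b+1}=y$. The function $w$ is continuous,
and takes values in $E$ by Lemma~\ref{l.passage}. Lemma~\ref{l.good}(b) and
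Corollary~\ref{c.uv} give $|w(\theta^\pm)-v(\theta^\pm)|\le\beta^{-n}$. So
$g(\theta)=T(u(\theta),w(\theta))$ is continuous and satisfies
\[
|g(\theta^\pm)-\gamma|\le|\Psi_1(\theta^\pm)-\gamma|+\frac{\beta^{-n}}s
\le\frac{|\theta^\pm-\gamma|}5+\frac{\beta^{-n}}s<|\theta^\pm-\gamma| .
\]
The last inequality holds for large $n$ because $\beta\sigma>1$. By the
intermediate value theorem, $g$ has a fixed point
$\theta^*\in(\theta^-,\theta^+)$. This means
$f_{\theta^*}(u(\theta^*))=w(\theta^*)$, as required.

\medskip\noindent\underline{\emph{Step 4:}}\quad\emph{Conclusion.}

\smallskip
By Step 1 and Lemma~\ref{l.H}, there is a $\theta'$ with
$|\theta'-\theta^*|\le\sigma^{n^2/2}$ and $(\theta',u(\theta'))\in M$. Let
$\Lambda\ge1$ be a Lipschitz constant for $f$. The point
$f^{b+1}(\theta',u(\theta'))$ lies in $M$, so Step 3 yields
\[
\varrho<\eps_n+\Lambda^{2n+1}(1+\beta^2L)\,\sigma^{n^2/2}.
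\]
This is false for large $n$. Hence $M=\T^2$, and Theorem~\ref{t.main} is
proved.\qed

\section{Proof of the refined statement}\label{s.refined}

Now $\beta=\alpha^{1/p}>1$ is fixed. Choose $q\ge2$ satisfying the first
inequality of \eqref{c1}, and let
\[
\Sigma=\sum_{m\ge1}m\beta^{-m},\quad c_1=\frac1{20\Sigma},\quad
\sigma=\beta^{-1/2},\quad \eps=2AR^{-1/3},
\]
\[
N=\lceil\log_\beta R\rceil,\qquad \eta=\frac1{N+1}.
\]
Define $K$, $\eps_\ell$ and $S_1$ as before, but replace $L$ by
\[
L=(c_1s+2/\eps)\,\Sigma+S_1\sum_{m>N}m\beta^{-m}.
\]
As $R\to\infty$ we have $L=s/20+O(R^{1/3})$ and $K\eps=O(R^{-1/3}\log R)$,
while $s>\sqrt R/A$. So \eqref{c1}--\eqref{c3} hold for large $R$, even with
$2\cN$ in place of $\cN$. We make two changes in Section~\ref{s.proof}.

First, we replace $\cI_0$ by $\cI_0'$ in Definition~\ref{d.good}. The arc $J$
in the proof of \eqref{e.goodstep} then avoids $\cI_0'$, so by (iii) the
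estimates \eqref{e.goodstep} hold with $c_1s+2/\eps$ in place of $S_1$. Since
$\eta N<1$, a good past or future has no exceptional step with
$|k|\le\min\{n,N\}$. The smaller constant thus applies to all terms with
$m\le N$ in the two sums at the end of that proof, and Lemma~\ref{l.compare}
holds with the new $L$.

Secondly, we add to $\Gamma$ one point, independent of $\omega$, from each
interval of $\cI_0'$, and include these points in the definitions of the depth
and of $\Omega$. Then \eqref{e.depth0} holds with $\cI_0'$ in place of $\cI_0$.
The set $\Gamma$ consists of the values of at most $2\cN$ functions of
$\omega$, all $\frac14$-Lipschitz, so Lemmas~\ref{l.omega} and~\ref{l.H} hold
with the same proofs.

The rest of Section~\ref{s.proof} applies word for word, and this proves
Theorem~\ref{t.refined}.\qed

\end{document}
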